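\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\re}{\operatorname{Re}}

\title{Inverse scattering from finitely many partial waves for massive charged Dirac fields in de Sitter-Reissner-Nordstr\"{o}m black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

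\begin{document}

\maketitle

\begin{abstract}
We study inverse scattering at a fixed energy $\lambda$ for massive charged Dirac fields outside a de Sitter-Reissner-Nordstr\"{o}m black hole. Gobin proved that the mass, the charge and the cosmological constant are determined by one reflection coefficient, provided that it is known for all angular momenta in a set $\cL$ with $\sum_{n\in\cL}\frac1n=\infty$. We show that fifteen suitably chosen elements of any such set already distinguish a given black hole from all the others, with no a priori bound on the latter. The M\"untz condition can be weakened to non-lacunarity, and it can be dropped if both reflection coefficients are known. Within a compact family of black holes, any two consecutive large angular momenta are enough, with Lipschitz stability. For $\lambda\neq0$ this number two is optimal. The main tools are the asymptotic splitting between the two spin channels and bounds on the transmission coefficient which are uniform over all black holes.
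\end{abstract}

\section{Introduction and statement of the main results}

A de Sitter-Reissner-Nordstr\"om (dS-RN) black hole is described by three numbers: its mass $M$, its charge $Q$ and the cosmological constant $\Lambda$. Daud\'e and Nicoleau \cite{DN1} recovered them from the reflection of Dirac waves on an interval of energies. In \cite{DN2} they passed to a single energy for massless uncharged fields, by the complex angular momentum method. Local versions and rotating black holes were then treated in \cite{DGN} and \cite{DN3}. The closest work to ours is that of Gobin \cite{Gob} on massive charged fields. His main theorem states that $(M,Q,\Lambda)$ is determined by one of the two reflection coefficients at one energy, known for all angular momenta in a set $\cL\subset\N^\star$ with $\sum_{n\in\cL}\frac1n=\infty$.

All these fixed energy results use infinitely many partial waves to find three numbers. Here we ask how many are really needed.

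For unknowns in a compact finite dimensional class, there is a general theory of finitely many measurements \cite{AS,AAS}; for analytic problems see also \cite{Car} on stability and \cite{APSS} on random measurements. In our setting, analyticity and Gobin's theorem imply that \emph{some} finite number of partial waves separates the points of a given compact set of parameters. Such an argument gives no bound on this number. It also says nothing about black holes outside the compact set, which may be huge, tiny or nearly extremal. For a different kind of data, Uhlmann and Wang \cite{UW} recover the mass of a de Sitter-Schwarzschild black hole from one quasinormal mode, and their result is local as well. We shall obtain a global result with an absolute number of partial waves, and the exact number on compact sets.

\subsection{de Sitter-Reissner-Nordstr\"{o}m black holes}

Set
\[
F(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\ell r^2,\qquad \ell=\frac\Lambda3,\qquad \Delta(r)=r^2F(r).
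\]
Let $\cP\subset\R^3$ be the open set of all $p=(M,Q,\Lambda)$ with $M,\Lambda>0$ for which $\Delta$ has four simple zeros $r_n<0\le r_c<r_-<r_+$. The exterior region is $\R_t\times(r_-,r_+)\times\mathbb S^2$ with the metric $F\,dt^2-F^{-1}dr^2-r^2g_{\mathbb S^2}$. The event horizon $r=r_-$ and the cosmological horizon $r=r_+$ have surface gravities $\kappa_\pm=\half\partial_rF(r_\pm)$, with $\kappa_+<0<\kappa_-$. The Regge-Wheeler variable $x\in\R$ satisfies $dx=dr/F$ and is normalized as in \cite{Gob}.

\subsection{The scattering matrix and statement of the results}

We fix once and for all the mass $m>0$ and the charge $q\ne0$ of the field, and the energy $\lambda\in\R$. For each angular momentum $n\in\N^\star$ we have a partial scattering matrix
\[
S(\lambda,n)=\begin{pmatrix}T_L(\lambda,n)&R(\lambda,n)\\ L(\lambda,n)&T_R(\lambda,n)\end{pmatrix},
\]
whose definition is recalled in Section \ref{sec:direct}. The $2\times2$ blocks $L$ and $R$ are the reflection coefficients. A tilde marks the objects attached to a second black hole $\tilde p\in\cP$.

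We call an infinite set $\cL=\{n_1<n_2<\dots\}$ \emph{non-lacunary} if $\liminf n_{j+1}/n_j=1$. Every set satisfying the M\"untz condition is non-lacunary, and so are much thinner sets, such as the squares. Our main result is the following.

\begin{theorem}\label{thm:global}
Let $\cK\subset\cP$ be compact, for instance a single point, and let $\cL\subset\N^\star$ be infinite. For a subset $\cL_0\subset\cL$, consider the conditions
\[
(i)\quad L(\lambda,n)=\tilde L(\lambda,n)\ \ \forall n\in\cL_0,\qquad\qquad
(ii)\quad R(\lambda,n)=\tilde R(\lambda,n)\ \ \forall n\in\cL_0 .
\]
\begin{enumerate}
\item If $\cL$ is non-lacunary, there is a set $\cL_0\subset\cL$ with $15$ elements such that, for all $p\in\cK$ and all $\tilde p\in\cP$, either one of $(i)$ and $(ii)$ implies
\[
M=\tilde M,\qquad Q=\tilde Q,\qquad \Lambda=\tilde\Lambda .
\]
\item For any infinite $\cL$, there is a set $\cL_0\subset\cL$ with $14$ elements such that, for all $p\in\cK$ and all $\tilde p\in\cP$, the conditions $(i)$ and $(ii)$ together imply $p=\tilde p$.
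\end{enumerate}
\end{theorem}

Nothing is assumed on $\tilde p$ here. If both black holes lie in a known compact set, fewer data are needed.

\begin{theorem}\label{thm:two}
Let $\cK\subset\cP$ be compact. There exist $N,C,\eta_0>0$ such that the following holds for all $p,\tilde p\in\cK$.
\begin{enumerate}
\item If $N\le n<n'\le(1+\eta_0)n$, then
\[
|p-\tilde p|\le \frac{C\,n^4}{n'-n}\Big(\|L(\lambda,n)-\tilde L(\lambda,n)\|+\|L(\lambda,n')-\tilde L(\lambda,n')\|\Big).
\]
The same estimate holds with $R$ in place of $L$.
\item If $L(\lambda,n)=\tilde L(\lambda,n)$ and $R(\lambda,n)=\tilde R(\lambda,n)$ for a single $n\ge N$, then $p=\tilde p$.
\end{enumerate}
\end{theorem}

In the first assertion, two angular momenta cannot be replaced by one.

\begin{theorem}\label{thm:one}
Let $\lambda\ne0$. There is a compact set $\cK\subset\cP$ which contains, for every large $n$, two distinct points $p,\tilde p$ with $L(\lambda,n)=\tilde L(\lambda,n)$. The same is true for $R$.
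\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:global} contains the uniqueness theorem of \cite{Gob}. Unlike the first part of the argument of \cite{Gob}, our proof relies on the explicit form of $F$.
\item Formulas (\ref{Psi}) and (\ref{inverse}) below reconstruct $p$ from $L(\lambda,n)$ and $L(\lambda,n+1)$, with an error tending to $0$ as $n\to\infty$. Only moduli and quotients of reflection coefficients enter the uniqueness proofs, so the additive constant in $x$ plays no role.
\item We do not claim that $15$ is optimal, and we do not know whether two partial waves suffice without a priori bounds. The angular momenta we use are large, and we do not compute how large they must be in terms of $\cK$. For lacunary sets and a single reflection coefficient, see Remark \ref{rem:lac}.
\end{enumerate}
\end{remark}

\subsection{Overview of the proof}

The matrix $L(\lambda,n)$ consists of two scalar coefficients $L_\pm(n)$, one for each spin channel. They coincide for a massless field. For $m>0$ we show that
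\[
\frac i2\log\frac{L_+(n)}{L_-(n)}=\arctan\frac{mr_-}{n}+\frac{mr_-^2\kappa_-(\xi_-^2+\frac14)}{n^3}+o(n^{-3}),
\qquad \xi_-=\frac{\lambda-qQ/r_-}{\kappa_-},
\]
while $L_+(n)$ behaves like a multiple of $n^{-2i\xi_-}$. Two nearby angular momenta therefore give approximate values of $r_-$, $\kappa_-$ and $\xi_-$, and these three numbers determine $p$. The remainders are holomorphic in the angular momentum and in the parameters. They can thus be differentiated, which turns approximate reconstruction into exact uniqueness. The Liouville variable and the comparison with Bessel functions used in this step come from \cite{DN2,Gob}.

These expansions are not uniform on $\cP$, so they do not exclude that a degenerate black hole produces the same data. To rule this out, we bound the transmission coefficient from above and below by tunnelling integrals, with constants independent of the black hole. One of these bounds is proved only for regular angular momenta, at which in particular there is a single potential barrier. Each black hole has at most ten irregular scales of angular momenta. Among thirteen widely spaced values of $n$, three are therefore regular, and they force $\tilde p$ into a compact subset of an enlarged parameter space. The first step applies there.

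Section \ref{sec:direct} recalls the direct problem, and Section \ref{sec:simpl} puts it in a convenient form. The large $n$ asymptotics are proved in Section \ref{sec:asym} and the uniform estimates in Section \ref{sec:unif}. The three Theorems are proved in Section \ref{sec:proof}. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if both $f\lesssim g$ and $g\lesssim f$.

\section{Direct scattering problem}\label{sec:direct}

After separation of variables (see \cite{DN1,Gob}), the Dirac Hamiltonian for the angular momentum $n$ is
\[
H_n=\Gamma^1D_x-na\,\Gamma^2+b\,\Gamma^0+c,\qquad a=\frac{\sqrt F}{r},\quad b=m\sqrt F,\quad c=\frac{qQ}{r},
\]
where $D_x=-i\partial_x$, $\Gamma^1=\mathrm{diag}(1,1,-1,-1)$ and
\[
\Gamma^2=\begin{pmatrix}0&0&0&1\\0&0&-1&0\\0&-1&0&0\\1&0&0&0\end{pmatrix},\qquad
\Gamma^0=\begin{pmatrix}0&0&-i&0\\0&0&0&i\\i&0&0&0\\0&-i&0&0\end{pmatrix}.
\]
Put $c_\pm=qQ/r_\pm$. The functions $a$, $b$ and $c-c_\pm$ decay exponentially as $x\to\pm\infty$. Hence every solution of $H_n\psi=\lambda\psi$ has limits
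\[
(\psi_\pm^{\uparrow},\psi_\pm^{\downarrow})=\lim_{x\to\pm\infty}e^{-i\Gamma^1(\lambda-c_\pm)x}\psi(x)\in\mathbb C^2\times\mathbb C^2 .
\]
The unitary matrix $S(\lambda,n)$ sends $(\psi_-^\uparrow,\psi_+^\downarrow)$ to $(\psi_+^\uparrow,\psi_-^\downarrow)$. This is the stationary representation of the scattering operator used in \cite[Section 3.1]{Gob}.

We use the classical splitting into two spin channels (compare \cite{Tha}). For $\tau=\pm1$, direct substitution shows that $\psi=(u,-\tau u,-i\tau v,-iv)^T$ solves $H_n\psi=\lambda\psi$ if and only if
\begin{equation}\label{channel}
\partial_xu=i(\lambda-c)u+(na+i\tau b)v,\qquad \partial_xv=-i(\lambda-c)v+(na-i\tau b)u .
\end{equation}
In fixed orthonormal bases of the incoming and outgoing spaces, $L(\lambda,n)$ and $R(\lambda,n)$ are thus diagonal. Their entries are the scalar reflection coefficients $L_\pm(n)$ and $R_\pm(n)$ of (\ref{channel}). Namely,
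\[
L_\tau=\lim_{x\to-\infty}e^{2i(\lambda-c_-)x}\,\frac vu,\qquad R_\tau=\lim_{x\to+\infty}e^{-2i(\lambda-c_+)x}\,\frac uv,
\]
where we take a nonzero solution with $v(+\infty)=0$ in the first case, and with $u(-\infty)=0$ in the second.

\section{Simplification of the framework}\label{sec:simpl}

\subsection{The Liouville variable}

Let $X=\int_{-\infty}^xa\in(0,A)$, where $A=\int_\R a$. From now on a prime denotes $d/dX$. We have $r'=\sqrt\Delta$ and $r''=\half\partial_r\Delta$, so that $r''(0)=r_-^2\kappa_-$ and $r''(A)=r_+^2\kappa_+$. The system (\ref{channel}) becomes
\[
u'=iwu+(n+i\tau\mu)v,\qquad v'=-iwv+(n-i\tau\mu)u,
\]
with
\[
\mu=mr,\qquad w=\frac{rE}{r'},\qquad E=\lambda r-qQ .
\]
The function $w-\frac{\xi_-}{X}-\frac{\xi_+}{A-X}$ is analytic on $[0,A]$, where
\[
\xi_\pm=\frac{\lambda-c_\pm}{|\kappa_\pm|}.
\]
We write $z$ for the angular momentum and remove the phase of $z+i\tau\mu$ by Chandrasekhar's rotation \cite[Chapter 10]{Cha}. Put
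\[
\rho=z\sqrt{1+\mu^2/z^2},\qquad \phi=\arctan\frac\mu z,\qquad w_\tau=w-\frac\tau2\phi' ,
\]
and $u=e^{i\tau\phi/2}U$, $v=e^{-i\tau\phi/2}V$. Then
\begin{equation}\label{sys}
U'=iw_\tau U+\rho V,\qquad V'=-iw_\tau V+\rho U .
\end{equation}
We shall use this system for all $\tau\in[-1,1]$. Its Jost solutions $Y^\pm=(U^\pm,V^\pm)$ are defined by
\begin{align*}
\big(X^{-i\xi_-}U^-,\,X^{i\xi_-}V^-\big)&\to(0,1)\qquad (X\to0),\\
\big((A-X)^{i\xi_+}U^+,\,(A-X)^{-i\xi_+}V^+\big)&\to(1,0)\qquad (X\to A).
\end{align*}
We set
\[
(\sfa_\tau,\sfb_\tau)=\lim_{X\to0}\big(X^{-i\xi_-}U^+,X^{i\xi_-}V^+\big),\qquad\text{so that}\quad \sfa_\tau=\det(Y^+,Y^-).
\]
The product $Xe^{-\kappa_-x}$ has a positive limit at $-\infty$, and $|U|^2-|V|^2$ is conserved for real $z$. For $z=n$ and $\tau=\pm1$ we therefore get
\begin{equation}\label{link}
L_\tau=e^{i\chi}e^{-i\tau\phi(0)}\frac{\sfb_\tau}{\sfa_\tau},\qquad 1-|L_\tau|^2=1-|R_\tau|^2=|\sfa_\tau|^{-2}.
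\end{equation}
Here $\chi=\chi(p)$ is real, continuous in $p$, and independent of $n$ and $\tau$.

\subsection{An enlarged parameter space}

Write $r_\pm=s(1\pm\epsilon)$. Since $\Delta$ has no cubic term,
\[
\Delta=\ell(r-r_-)(r_+-r)(r^2+2sr-\beta s^2),\qquad 0<\epsilon<1,\quad 0\le\beta<(1-\epsilon)(3-\epsilon).
\]
Comparing coefficients gives
\begin{equation}\label{coords}
\ell s^2=\frac1{3+\epsilon^2+\beta},\qquad M=s\,\frac{1-\epsilon^2+\beta}{3+\epsilon^2+\beta},\qquad Q^2=s^2\frac{(1-\epsilon^2)\beta}{3+\epsilon^2+\beta}.
\end{equation}
All $s>0$ and all $(\epsilon,\beta)$ in the above range occur. Put $r=s\hat r$ with $\hat r=1-\epsilon\cos\theta$ and $0\le\theta\le\pi$. Then
\begin{equation}\label{dX}
dX=\gamma(\theta)\,d\theta,\qquad \gamma=\Big(\frac{3+\epsilon^2+\beta}{\hat r^2+2\hat r-\beta}\Big)^{1/2},\qquad A=\int_0^\pi\gamma\,d\theta .
\end{equation}
Moreover $w=\hat r\gamma E/(\epsilon\sin\theta)$, and $E$ is affine in $\cos\theta$. Expressing $E$ through the residues $\xi_\pm$, we find
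\begin{equation}\label{wtheta}
w=\frac{\hat r\gamma}{2\sin\theta}\left(\frac{\xi_-(1+\cos\theta)}{\hat r(0)\gamma(0)^2}+\frac{\xi_+(1-\cos\theta)}{\hat r(\pi)\gamma(\pi)^2}\right),\qquad \mu=ms\hat r .
\end{equation}
Formulas (\ref{dX}) and (\ref{wtheta}) define a system (\ref{sys}) for every point of the open set
\[
\cO=\{(s,\epsilon,\beta,\xi_-,\xi_+)\in\R^5:\ |\epsilon|<1,\ -1<\beta<(1-|\epsilon|)(3-|\epsilon|)\}.
\]
The natural map $\cP\to\cO$ is analytic, and we use the letter $p$ for points of both sets. The set $\cO$ also contains the limits $s=0$ of vanishing size and $\epsilon=0$ of merging horizons. On all of $\cO$, the functions $\mu$ and $w-\frac{\xi_-}{X}-\frac{\xi_+}{A-X}$ are analytic in $(X/A,p)\in[0,1]\times\cO$, and $\mu'(0)=\mu'(A)=0$. We put
\[
J=\frac1m\int_0^Aw\mu'\,dX,\qquad\text{so that on $\cP$}\quad J=\int_0^A(\lambda r^2-qQr)\,dX .
\]

\begin{remark}\label{rem:sym}
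The substitution $(u,v)(X)\mapsto(v,-u)(A-X)$ changes $(\epsilon,\xi_-,\xi_+,\tau)$ into $(-\epsilon,\xi_+,\xi_-,-\tau)$. It turns $R_\tau$ into $L_{-\tau}$, up to a unimodular factor independent of $n$ and $\tau$. The results on $L$ proved on $\cO$ therefore apply to $R$, with the two horizons exchanged.
\end{remark}

\begin{lemma}\label{lem:param}
\begin{enumerate}
\item On $\cP$ we have $M\asymp r_-$, $Q^2\le2r_-^2$ and $\ell r_+^2\le1$. Moreover $F\le1$ on $[r_-,r_+]$.
\item The function $A(\epsilon,\beta)$ is even in $\epsilon$. It satisfies $A(0,0)=\pi$, $\partial_\beta A>0$, and $\partial_\epsilon A>0$ for $\epsilon>0$. In particular $A>\pi$ on $\cP$.
\item A subset of $\cP$ on which $A$ is bounded has $(1-\epsilon)(3-\epsilon)-\beta$ bounded away from $0$. If $s$ and $\xi_\pm$ are also bounded, it lies in a compact subset of $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three inequalities, as well as $Q^2\le2Mr_-$, follow from (\ref{coords}). The last of these gives $F\le1$. The function $\hat r\mapsto((\hat r+1)^2-1-\beta)^{-1/2}$ is convex, so its integral over $\theta$ is even and convex in $\epsilon$. Together with (\ref{dX}), this proves 2. Finally, with $\delta=(1-\epsilon)(3-\epsilon)-\beta$ we have $\hat r^2+2\hat r-\beta\le\delta+3\theta^2$. Hence $A\ge\int_0^\pi(\delta/3+\theta^2)^{-1/2}d\theta$, which proves 3.
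\end{proof}

\section{Complexification and asymptotics for large angular momentum}\label{sec:asym}

For a fixed black hole, the leading behaviour (a) and (c) below is essentially contained in \cite[Section 4]{Gob}. We need it uniformly for complex parameters, together with the finer information (b) and (d) on the dependence on $\tau$.

\begin{prop}\label{prop:asym}
Let $\cK\subset\cO$ be compact. There is a complex neighbourhood $\mathcal U$ of $\cK$ such that $\sfa_\tau$ and $\sfb_\tau$ are holomorphic and nonzero for $p\in\mathcal U$, $|\arg z|<\pi/8$ and $|z|$ large. As $z\to\infty$ in this sector, uniformly in $p\in\mathcal U$ and $\tau\in[-1,1]$,
\begin{align*}
&(a)\quad z^{2i\xi_-}\frac{\sfb_\tau}{\sfa_\tau}\to-2^{2i\xi_-}\frac{\Gamma(\half+i\xi_-)}{\Gamma(\half-i\xi_-)},
&&(b)\quad z^3\partial_\tau\log\frac{\sfb_\tau}{\sfa_\tau}\to-i\mu''(0)\Big(\xi_-^2+\frac14\Big),\\
&(c)\quad \log|e^{-zA}\sfa_\tau|=O(\log|z|),
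&&(d)\quad z^2\partial_\tau\log\sfa_\tau\to\frac{mJ}2 .
\end{align*}
\end{prop}

\begin{proof}
Choose a bounded $\mathcal U$ such that the coefficients extend holomorphically beyond its closure, with $|\mathrm{Im}\,\xi_\pm|\le\frac14$ and $|\arg A|\le\pi/8$. The variable $X$ now runs along the segment $[0,A]$. With $d=\min(|X|,|A-X|)$ we have, for large $|z|$,
\[
|w_\tau|\lesssim\frac1d,\qquad |\phi'|\lesssim\frac d{|z|},\qquad \rho=z+O(|z|^{-1}),\qquad \re(2\rho\,dX)\ge|z|\,|dX| .
\]

\emph{Step 1: the boundary layers.} Put $t=zX$ and $\xi=\xi_-$. In the variable $t$, the vector $(t^{-i\xi}U,t^{i\xi}V)$ solves a linear system with matrix
\[
\begin{pmatrix}0&t^{-2i\xi}\\t^{2i\xi}&0\end{pmatrix}+O(|z|^{-1}|t|^{-1/2})
\]
on bounded sets of $t$. This matrix is integrable at $t=0$. The same holds at the other end, by Remark \ref{rem:sym}. By Volterra iteration, $Y^\pm$, $\sfa_\tau$ and $\sfb_\tau$ are well defined, holomorphic in $(p,z)$ and smooth in $\tau$. Moreover, the propagator of this system from $t=0$ converges, uniformly on bounded sets, to the one associated with the model
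\[
\partial_tU=\frac{i\xi}tU+V,\qquad \partial_tV=-\frac{i\xi}tV+U .
\]
In terms of modified Bessel functions, the model has the solutions
\[
Y_K=\sqrt t\,\big(K_{\half-i\xi}(t),-K_{\half+i\xi}(t)\big),\qquad
Y_I=\sqrt t\,\big(I_{\half-i\xi}(t),I_{-\half-i\xi}(t)\big).
\]
As $t\to\infty$ with $|\arg t|\le\pi/4$, they are asymptotic to constant multiples of $e^{-t}(1,-1)$ and $e^t(1,1)$ respectively. The function $z^{-i\xi}Y^-(t/z)$ converges to a nonzero multiple of $Y_I$.

\emph{Step 2: the interior.} Put $f=U+V$ and $g=U-V$, so that
\[
f'=\rho f+iw_\tau g,\qquad g'=-\rho g+iw_\tau f .
\]
The quotients $\eta_-=g^-/f^-$ and $\eta_+=f^+/g^+$ satisfy
\[
\eta_\pm'=\pm2\rho\,\eta_\pm+iw_\tau(1-\eta_\pm^2).
\]
Let $\mathcal I=\{X:|z|d\ge t_0\}$. By Step 1 we can fix $t_0$ so that, for large $|z|$, we have $|w_\tau|\le|z|/10$ on $\mathcal I$, $|\eta_-|\le\half$ at the left end of $\mathcal I$, and $|\eta_+|\le\half$ at its right end. The disc $|\eta|\le\half$ is then invariant, forwards for $\eta_-$ and backwards for $\eta_+$.

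We now apply Duhamel's formula. Its kernel is bounded by $e^{-|z||X-X_1|}$, and on $\mathcal I$ we have $d(X_1)^{-1}\lesssim(1+|z||X-X_1|)\,d(X)^{-1}$. We obtain
\begin{equation}\label{eta}
|\eta_\pm|\lesssim\frac1{|z|d}\ \text{ on }\mathcal I,\qquad z\eta_\pm\to\mp\frac{iw}2\ \text{ locally uniformly in }(0,A).
\end{equation}
In particular $\int_{\mathcal I}|w_\tau\eta_\pm|\,|dX|\lesssim1$. Integrating $(\log f^-)'=\rho+iw_\tau\eta_-$ and $(\log g^+)'=-\rho+iw_\tau\eta_+$ gives
\begin{equation}\label{growth}
|f^-|\asymp|z^{i\xi_-}e^{zX}|,\qquad |g^+|\asymp|z^{i\xi_+}e^{z(A-X)}|\qquad\text{on }\mathcal I .
\end{equation}
Since $\sfa_\tau=\half f^-g^+(1-\eta_+\eta_-)$, we get $|\sfa_\tau|\asymp|z^{i(\xi_-+\xi_+)}e^{zA}|$. This proves (c).

\emph{Step 3: the decaying solution.} By (\ref{growth}), the function $z^{-i\xi_+}e^{-zA}Y^+(t/z)$ has norm $\asymp|e^{-t}|$ when $t/z\in\mathcal I$. From any sequence $(p,\tau,z)$ with $z\to\infty$, Step 1 lets us extract a subsequence along which this function converges to a solution of the model, together with its renormalized limits at $t=0$. The limit has size $|e^{-t}|$, so it is a nonzero multiple of $Y_K$. Since $t^\nu K_\nu(t)\to2^{\nu-1}\Gamma(\nu)$ as $t\to0$ for $\re\nu>0$, we obtain $\sfb_\tau\ne0$, the limit (a), and
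\begin{equation}\label{prod}
\frac{U^+V^+}{\sfa_\tau\sfb_\tau}\Big(\frac tz\Big)\to\frac{2t\,K_{\half-i\xi}(t)K_{\half+i\xi}(t)}{\Gamma(\half-i\xi)\Gamma(\half+i\xi)} .
\end{equation}
The left side of (\ref{prod}) is $O(e^{-|t|})$ on the whole segment. On $\mathcal I$ this follows from (\ref{growth}). In the two layers it follows from Step 1, since the singular powers cancel in the product of an upper and a lower component.

\emph{Step 4: the dependence on $\tau$.} For any solution $Y=(U,V)$ of (\ref{sys}),
\[
\det(\partial_\tau Y^+,Y)'=-\frac i2\phi'\,(U^+V+V^+U),
\]
and this determinant tends to $0$ as $X\to A$. Taking $Y=Y^+$ and $Y=Y^-$, we find
\[
\partial_\tau\log\frac{\sfb_\tau}{\sfa_\tau}=-i\int_0^A\phi'\,\frac{U^+V^+}{\sfa_\tau\sfb_\tau}\,dX,\qquad
\partial_\tau\log\sfa_\tau=\frac i2\int_0^A\phi'\,\frac{U^+V^-+V^+U^-}{\sfa_\tau}\,dX .
\]
In the first integral, $z^2\phi'(t/z)$ is $O(|t|)$ and tends to $\mu''(0)t$. Thus (b) follows from (\ref{prod}), dominated convergence, a rotation of the ray of integration, and the formula \cite[6.576.4]{GR}
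\[
\int_0^\infty2t^2K_{\half-i\xi}(t)K_{\half+i\xi}(t)\,dt=\Gamma(\tfrac32-i\xi)\,\Gamma(\tfrac32+i\xi).
\]
In the second integral, the fraction is bounded in the layers, which therefore contribute $O(|z|^{-3})$. On $\mathcal I$ the fraction equals $(\eta_+-\eta_-)/(1-\eta_+\eta_-)$. By (\ref{eta}), $z^2$ times the integrand is bounded on $\mathcal I$ and tends to $-iw\mu'$. This proves (d).
\end{proof}

We now form some combinations of the data. With principal logarithms, set
\begin{gather}
\Sigma_n=\frac{in}2\log\frac{L_+(n)}{L_-(n)},\qquad
\Psi_{n,n'}=\re\left(\Sigma_n,\ \frac{\Sigma_n-\Sigma_{n'}}{n^{-2}-n'^{-2}},\ \frac i2\,\frac{\log(L_+(n')/L_+(n))}{\log(n'/n)}\right),\label{Psi}\\
\Phi_n=\left(\frac1m\re\Sigma_n,\ \frac1n\log|\sfa_+(n)|,\ \frac{n^2}m\log\Big|\frac{\sfa_+(n)}{\sfa_-(n)}\Big|\right).\nonumber
\end{gather}
By (\ref{link}), $\Phi_n$ is a function of $L(\lambda,n)$. The phase $\chi$ cancels in all these quantities, so (\ref{link}) defines them on $\cO$ as well.

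\begin{coro}\label{cor:C1}
Let $\cK\subset\cO$ be compact. There is $\eta_0>0$ such that, as $n\to\infty$ with $n<n'\le(1+\eta_0)n$,
\begin{align*}
\Psi_{n,n'}&\to\Psi:=\Big(\mu(0),\ \mu''(0)\big(\xi_-^2+\tfrac14\big)-\tfrac13\mu(0)^3,\ \xi_-\Big),\\
\Phi_n&\to\Phi:=(r_-,A,J),
\end{align*}
in the $C^1$ norm on a neighbourhood of $\cK$. For large $n$, all the quotients of reflection coefficients in (\ref{Psi}) lie within distance $\half$ of $1$.
\end{coro}

\begin{proof}
Integrate (b) and (d) over $\tau\in[-1,1]$, expand $\phi(0)$, and use (a). This gives
\begin{gather*}
\Sigma_z=\Psi_1+\Psi_2z^{-2}+o(z^{-2}),\qquad z^2\log\frac{\sfa_+}{\sfa_-}=mJ+o(1),\\
\log L_+(z)=-2i\xi_-\log z+h(p)+o(1),
\end{gather*}
for a suitable branch of the last logarithm and a function $h$ independent of $z$. The remainders are holomorphic in $(p,z)$. By Cauchy's estimates, they keep their order after application of $\partial_p$ and $z\partial_z$. If $\eta_0$ is small in terms of $\max_\cK|\xi_-|$, the quotients are close to $1$ and the logarithms in (\ref{Psi}) are given by these expansions. The two difference quotients are averages of derivatives with respect to $z^{-2}$ and $\log z$, so they converge in $C^1$. Finally, the function in (c) is pluriharmonic in $p$, so its derivatives are also $O(\log|z|)$.
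\end{proof}

\section{Estimates valid for all black holes}\label{sec:unif}

In this Section, $p\in\cP$ is arbitrary, $z=n$ is real and $\tau=1$. Until Proposition \ref{prop:compact}, \emph{all constants are independent of $p$ and $n$}. We put $d_1=\min(X,A-X,1)$.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{lem:harnack}
The functions $\log r$, $\log\rho$ and $\log(r'/d_1)$ are Lipschitz on $(0,A)$, with an absolute constant. Consequently,
\begin{equation}\label{sep}
|r(X)-r(X_1)|\gtrsim r'(X)\min(|X-X_1|,d_1(X)).
\end{equation}
Moreover, let $I_0\subset I\subset[0,A]$ be intervals with $|I|\le C_*\min(1,|I_0|)$. Then every polynomial $P$ of degree at most $10$ satisfies
\begin{equation}\label{remez}
\sup_I|P(r)|\le C\sup_{I_0}|P(r)|,
\end{equation}
where $C$ depends only on $C_*$.
\end{lemma}

\begin{proof}
We have $0\le\rho'/\rho\le r'/r=\sqrt F\le1$. The function $r'$ is positive on $(0,A)$ and vanishes at both ends. It solves $(r')''=(1-6\ell r^2)r'$, where $-5\le1-6\ell r^2\le1$. By Sturm comparison, $r''/r'\le\coth X$ on $(0,A)$, and $r''/r'\ge\sqrt5\cot(\sqrt5X)$ on $(0,1]$. Symmetric bounds hold at $A$. Since $A>2$, it follows that $\log(r'/d_1)$ is Lipschitz.

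On an interval of bounded length, $r'$ is thus comparable to a constant multiple of the concave function $d_1$. This gives (\ref{sep}). It also shows that the intervals $r(I_0)\subset r(I)$ have comparable lengths. After an affine change of variable, (\ref{remez}) is the equivalence of norms on the polynomials of degree at most $10$.
\end{proof}

\begin{lemma}\label{lem:rot}
Let $\mathbf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $\mathbf S$ be a constant real traceless matrix of norm $1$. Let $k,h$ be real $C^1$ functions on an interval, with $k\ne0$ and $|h|\le|k|/2$. Then the propagator of $y'=(k\mathbf J+h\mathbf S)y$ has norm at most $\sqrt3\exp\int|(h/k)'|$.
\end{lemma}

\begin{proof}
The matrix $\mathbf J^{-1}\mathbf S$ is symmetric. For a real solution, the quantity $\mathcal E=|y|^2+\frac hk\langle\mathbf J^{-1}\mathbf Sy,y\rangle$ lies between $\half|y|^2$ and $\frac32|y|^2$. It satisfies $\mathcal E'=(h/k)'\langle\mathbf J^{-1}\mathbf Sy,y\rangle$, so that $|\mathcal E'|\le2|(h/k)'|\,\mathcal E$.
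\end{proof}

\subsection{A uniform bound on the propagator}

The unitary change of unknowns
\[
\sqrt2\,y_1=e^{-i\pi/4}U+e^{i\pi/4}V,\qquad \sqrt2\,y_2=e^{i\pi/4}U+e^{-i\pi/4}V
\]
turns (\ref{sys}) into the real system
\begin{equation}\label{string}
y_1'=(\rho+w_1)y_2,\qquad y_2'=(\rho-w_1)y_1,\qquad w_1=w-\half\phi'.
\end{equation}
Let $\cM(X_2,X_1)\in SL_2(\R)$ be its propagator. The connection matrix of (\ref{sys}) between the two ends belongs to $SU(1,1)$, and its diagonal entries have modulus $|\sfa_+|$. Hence
\begin{equation}\label{norm}
|\sfa_+|\le\lim_{X_1\to0,\,X_2\to A}\|\cM(X_2,X_1)\|\le2|\sfa_+| .
\end{equation}
We introduce the potentials
\[
\cV=\rho^2-w_1^2=\frac{\Pi(r)}{\rho^4\Delta},\qquad W=w^2-\mu^2=\frac{r^2G(r)}{\Delta}.
\]
Here $G=E^2-m^2\Delta$ and $\Pi=\rho^6\Delta-\Theta^2$, with $\Theta=rE\rho^2-\half nm\Delta$. These are polynomials in $r$ of degree at most $10$. We have $0\le\phi'\le\half$ and $w\phi'=nmrE/\rho^2$, and $|E|\lesssim r$ by Lemma \ref{lem:param}. Therefore, for some constant $C_0$,
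\begin{equation}\label{VW}
|\cV-(n^2-W)|\le C_0n .
\end{equation}
Let $\Omega=\min(\rho,|\cV|^{1/2})$. At each end of $(0,A)$, $|w_1|$ tends to $\infty$ or to $0$. So $\Omega$ is continuous on $[0,A]$ and equals $\rho$ at both ends.

\begin{lemma}\label{lem:Omega}
Let $I_0\subset I\subset[0,A]$ be intervals with $|I|\le3$ and $|I|\le C_*|I_0|$. Then $\sup_I\Omega\le C\sup_{I_0}\Omega$, where $C$ depends only on $C_*$.
\end{lemma}

\begin{proof}
If $I$ is at distance at least $|I|$ from $\{0,A\}$, then $\rho$ and $\Delta$ are comparable to constants on $I$. We apply (\ref{remez}) to $\Pi$.

Otherwise we may enlarge $I$ and assume $I=[0,l]$ with $l\le6$; the other end is treated in the same way. Put $\rho_0=\rho(0)$ and $v_0=r''(0)l$. By Lemma \ref{lem:harnack}, we have $\rho\asymp\rho_0$ on $I$, $\max_Ir'\asymp v_0$, and $r(l)-r_-\asymp v_0l$. It suffices to bound $\sigma=\rho_0^{-2}\sup_{I_0}|\cV|$ from below, and we may assume $\sigma\le1$.

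In the variable $t=(r-r_-)/(r(l)-r_-)\in[0,1]$, consider the polynomials
\[
P_1=\frac{\rho^6\Delta}{\rho_0^6v_0^2},\qquad P_2=\frac{\Theta}{\rho_0^3v_0}.
\]
The polynomial $P_1$ is bounded on $[0,1]$ and vanishes at $0$. Since $\partial_r\Delta(r_-)=2r''(0)$, we have $\partial_tP_1(0)\asymp1$. By (\ref{remez}), all the coefficients of $P_1-P_2^2$ are $O(\sigma)$. So $P_2$ has bounded coefficients, and $P_2(0)=O(\sqrt\sigma)$. It follows that
\[
1\asymp\partial_tP_1(0)=2P_2(0)\,\partial_tP_2(0)+O(\sigma)=O(\sqrt\sigma).\qedhere
\]
\end{proof}

The next result says that, in a suitable diagonal frame, the classically allowed regions and the turning points cost only a bounded factor. The local frequency $\omega$ used in the proof is a variant of the auxiliary function of Shen \cite{She}.

\begin{prop}\label{prop:upper}
There are constants $k_0,C$ with the following property. For all $p\in\cP$ and $n\ge k_0$, there is a continuous family of positive diagonal matrices $D(X)\in SL_2(\R)$, equal to the identity at $X=0$ and $X=A$, such that for $0<X_1<X_2<A$
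\[
\log\|D(X_2)\cM(X_2,X_1)D(X_1)^{-1}\|\le C+8\int_{X_1}^{X_2}(\cV+2k_0^2)_+^{1/2}\,dX .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the frame.} The constant $k_0\ge2$ is fixed below. Put $\Omega_0=\max(k_0,\Omega)$ and
\[
\frac1{\omega(X)}=\min_{X_*\in[0,A]}\Big(\frac1{\Omega_0(X_*)}+|X-X_*|\Big).
\]
The function $1/\omega$ is $1$-Lipschitz. Since $1/\rho$ is also $1$-Lipschitz and $\Omega_0\le\rho$, we have $\Omega_0\le\omega\le\rho$. In particular $\omega=\rho$ at both ends, at the zeros of $w_1$, and wherever $|w_1|\ge2\rho$. With $\varsigma=\mathrm{sgn}\,w_1$, we set
\[
D=\mathrm{diag}\big((\omega/\rho)^{\varsigma/2},(\omega/\rho)^{-\varsigma/2}\big).
\]
Consider the system satisfied by $Dy$ on the set $\{|w_1|\le2\rho\}$, where $|\cV|\le3\omega^2$. Its diagonal entries are bounded by $\omega$. Its other two entries have moduli
\[
\frac\omega\rho(\rho+|w_1|)\le3\omega,\qquad \frac\rho\omega\big|\rho-|w_1|\big|\le\frac{|\cV|}\omega\le3\omega .
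\]
So its matrix has norm at most $4\omega$ on this set.

\emph{Step 2: the exceptional set.} Let $\mathcal Z\subset[0,A]$ consist of $0$, $A$ and, for each complex zero $\zeta$ of $\Pi$, the point at which $r$ is closest to $\zeta$. This set has at most $12$ elements. Put $\delta=\min(1,\mathrm{dist}(\cdot,\mathcal Z))$. By (\ref{sep}), $|r-\zeta|\gtrsim r'\delta$ for every zero $\zeta$. With Lemma \ref{lem:harnack}, this gives an absolute constant $C_1$ such that
\begin{equation}\label{logder}
|\cV'/\cV|+|\rho'/\rho|\le C_1/\delta .
\end{equation}
For $Z\in\mathcal Z$, let $\mathcal B_Z$ be the smallest interval containing $\{X:|X-Z|\,\omega(X)\le k_0\}$. Let $\mathcal B=\bigcup_Z\mathcal B_Z$. We claim that, if $k_0$ is a large enough absolute constant,
\begin{equation}\label{bad}
\int_{\mathcal B}\omega\,dX\lesssim1,\qquad\text{and}\qquad \delta\omega\ge k_0,\quad \omega\le2\Omega_0\quad\text{outside }\mathcal B .
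\end{equation}

Let $X\ne Z$ be an endpoint of $\mathcal B_Z$, and let $l=|X-Z|$. Then $l\le1$ and $\omega(X)\le k_0/l$. On an interval of length $l/(2k_0)$ adjacent to $X$, we thus have $\Omega\le\omega\le2k_0/l$. By Lemma \ref{lem:Omega}, $\Omega_0\lesssim1/l$ on the $l$-neighbourhood of the interval joining $Z$ to $X$. Hence $\omega\lesssim1/l$ on this interval, which proves the first bound.

The inequality $\delta\omega\ge k_0$ outside $\mathcal B$ is clear from the definitions. For $X\notin\mathcal B$, a minimizer $X_*$ in the definition of $\omega(X)$ satisfies $|X-X_*|\le1/\omega(X)\le\delta(X)/k_0$. By (\ref{logder}),
\[
\omega(X)\le\Omega_0(X_*)\le e^{2C_1/k_0}\Omega_0(X),
\]
and the claim follows.

\emph{Step 3: conclusion.} We cut $[X_1,X_2]$ into intervals of three types.
\begin{enumerate}
\item[(I)] $|w_1|\ge2\rho$. Here $D$ is the identity, and Lemma \ref{lem:rot} applies to (\ref{string}) with $k=w_1$ and $h=\rho$.
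\item[(II)] $|w_1|\le2\rho$, $\cV\le-k_0^2$ and $X\notin\mathcal B$. Put $k=\sqrt{-\cV}$ and
\[
e^{2\vartheta}=\frac k{|w_1|+\rho}=\frac k{\sqrt{k^2+\rho^2}+\rho}.
\]
By (\ref{bad}) we have $k\asymp\omega$. So the matrix $D_1=\mathrm{diag}(e^{\varsigma\vartheta},e^{-\varsigma\vartheta})$ differs from $D$ by a bounded factor. The vector $D_1y$ solves the system with matrix $\varsigma\,(k\mathbf J+\vartheta'\,\mathrm{diag}(1,-1))$. By (\ref{logder}) and (\ref{bad}), $|\vartheta'|\le C_1/\delta\le2C_1k/k_0$. Lemma \ref{lem:rot} therefore applies if $k_0\ge4C_1$.
\item[(III)] $|w_1|\le2\rho$, and either $X\in\mathcal B$ or $\cV\ge-k_0^2$. By Step 1 and (\ref{bad}), these intervals contribute at most
\[
4\int\omega\le C+8\int_{[X_1,X_2]\cap\{\cV\ge-k_0^2\}}\Omega_0\le C+8\int_{X_1}^{X_2}(\cV+2k_0^2)_+^{1/2}
\]
to the logarithm of the norm.
\end{enumerate}
The functions $w_1$, $\rho$, $\cV$ and $\vartheta'/k$ are semialgebraic in $(r,n,p)$. In a semialgebraic family of subsets of $\R$, the number of connected components is uniformly bounded \cite[Chapter 3]{vdD}. Since $\mathcal B$ has at most $12$ components, the number of our intervals is bounded. For the same reason, $\rho/w_1$ and $\vartheta'/k$ have a bounded number of intervals of monotonicity. As they are bounded by $\half$ in cases (I) and (II) respectively, their total variation there is bounded. The intervals of types (I) and (II) thus contribute a bounded factor.
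\end{proof}

\subsection{Regular angular momenta}

A lower bound on $|\sfa_+|$ may fail when there are two barriers, because of resonant tunnelling. Two barriers can occur only at one scale.

\begin{lemma}\label{lem:single}
Let $t>0$. If the set $\{X\in(0,A):W<t\}$ has more than one component, then $t\asymp r_-^2$.
\end{lemma}

\begin{proof}
We have
\[
\Delta\,(t-W)=\Delta\,(t+m^2r^2)-r^2E^2=-m^2\ell r^6+\sfc_4r^4-\sfc_3r^3+\sfc_2r^2-\sfc_1r+tQ^2,
\]
where
\[
\sfc_4=m^2-\lambda^2-\ell t,\quad \sfc_3=2m^2M-2\lambda qQ,\quad \sfc_2=t+(m^2-q^2)Q^2,\quad \sfc_1=2Mt .
\]
This polynomial is nonnegative at $0$ and nonpositive at $r_c$ and $r_\pm$. So it has a zero $x_1\in[0,r_c]$. Under our assumption it also has four zeros $x_2\le\dots\le x_5$ in $[r_-,r_+]$, counted with multiplicity.

Let $e_j$ be the elementary symmetric functions of $x_1,\dots,x_5$. The sixth zero is $-e_1$, so that $\sfc_{5-j}=m^2\ell(e_1e_j-e_{j+1})$ for $1\le j\le4$. Each $e_1e_j-e_{j+1}$ is a polynomial in the $x_i$ with nonnegative coefficients, hence comparable to its largest monomial. Thus
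\[
\sfc_4>0,\qquad \sfc_3\asymp\sfc_4x_4,\qquad \sfc_2\asymp\sfc_4x_4x_3,\qquad \sfc_1\asymp\sfc_4x_4x_3x_2 .
\]
In particular the fixed number $g_0=m^2-\lambda^2=\sfc_4+\ell t$ is positive.

We now use Lemma \ref{lem:param}. We have $\sfc_4r_-^3\lesssim\sfc_1\lesssim r_-t$ and $\ell t\le t/r_-^2$. Hence $g_0\lesssim t/r_-^2$. For the converse bound we may assume $t\ge4q^2r_-^2$, so that $\sfc_2\ge t/2$. Then $\ell t\lesssim\ell\sfc_2\lesssim\sfc_4\ell r_+^2\le\sfc_4$, whence $g_0\lesssim\sfc_4$. Finally,
\[
g_0t\lesssim\sfc_4\sfc_2\lesssim\sfc_3^2\lesssim r_-^2 .\qedhere
\]
\end{proof}

As a function of $r$, $W$ is rational of degree at most $6$, with a double pole at infinity. By the Riemann-Hurwitz formula it has at most $9$ finite critical values. We say that $n$ is \emph{regular} for $p$ if
\begin{itemize}
\item the complex disc $\mathbb D_n=\{|t-2n^2|<\frac{19}{10}n^2\}$ contains no critical value of $W$;
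\item for all $t\in[n^2/4,n^2]$, the set $\{X:W<t\}$ is an interval, possibly empty.
\end{itemize}
We denote by $\nu(t)$ the Lebesgue measure of $\{X\in(0,A):W<t\}$.

\begin{prop}\label{prop:twosided}
There are constants $n_0,C$ such that, for all $p\in\cP$ and $n\ge n_0$,
\begin{equation}\label{up}
\log|\sfa_+(n)|\le C+8\int_0^A(2n^2-W)_+^{1/2}\,dX .
\end{equation}
If moreover $n$ is regular for $p$, then
\begin{equation}\label{low}
\log|\sfa_+(n)|\ge-C+\half\int_0^A\Big(\frac{n^2}2-W\Big)_+^{1/2}dX .
\end{equation}
\end{prop}

\begin{proof}
The bound (\ref{up}) follows from (\ref{norm}), (\ref{VW}) and Proposition \ref{prop:upper}.

Let $n$ be regular. We first show that
\begin{equation}\label{doubling}
\nu(2n^2)\lesssim\nu(n^2/4).
\end{equation}
At a zero $r_j$ of $\Delta$, the value of $W$ is $\infty$ or $-m^2r_j^2\le0$. Hence $W$ maps each component of $\{X:n^2/8<W<2n^2\}$ monotonically onto $(n^2/8,2n^2)$. The corresponding inverse branch $t\mapsto r(t)$ extends to a univalent function on $\mathbb D_n$ which omits all the $r_j$.

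By Koebe's distortion theorem \cite[Chapter 2]{Dur}, $|\partial_tr|$ varies by a bounded factor on $[n^2/8,2n^2]$. By the one-quarter theorem, $|\partial_tr|/|r-r_j|\lesssim n^{-2}$ on this interval, so the same is true of each $|r-r_j|$. It is therefore true of $|dX/dt|=|\partial_tr|\,\Delta^{-1/2}$. A fixed proportion of each component thus lies in $\{W<n^2/4\}$, which proves (\ref{doubling}).

Assume that $n^2-C_0n\ge n^2/2$. Let $(X_1,X_2)$ be the interval $\{W<n^2-C_0n\}$, and let $\mathcal S$ be the integral in (\ref{low}). If the interval is empty there is nothing to prove. If it reaches $0$ or $A$, we pass to the limit in what follows.

By (\ref{VW}), on $(X_1,X_2)$ we have $\cV>0$, so $\rho\pm w_1>0$; also $\int_{X_1}^{X_2}\sqrt\cV\ge\mathcal S$. The solution of (\ref{string}) with $D(X_1)y(X_1)=(1,1)$ has positive components on this interval, and
\[
(y_1y_2)'=(\rho+w_1)y_2^2+(\rho-w_1)y_1^2\ge2\sqrt\cV\,y_1y_2 .
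\]
The product $y_1y_2$ is unchanged by $D$. Hence $\|D(X_2)\cM(X_2,X_1)D(X_1)^{-1}\|\ge e^{\mathcal S}$.

Outside $(X_1,X_2)$, the function $(\cV+2k_0^2)_+$ is $O(n)$, and it vanishes where $W\ge2n^2$. We apply Proposition \ref{prop:upper} on the two outer intervals. Since a matrix of $SL_2(\R)$ has the same norm as its inverse, we get
\[
\log|\sfa_+|\ge\mathcal S-C-C\sqrt n\,\nu(2n^2).
\]
By (\ref{doubling}), $\mathcal S\ge\frac n2\nu(n^2/4)\gtrsim n\,\nu(2n^2)$. This proves (\ref{low}) if $n_0$ is large.
\end{proof}

\subsection{The a priori bound}

\begin{prop}\label{prop:compact}
Let $\cK\subset\cP$ be compact. There is $B>1$ with the following property. Let $n_1,\dots,n_{13}$ be integers with $n_1\ge B$ and $n_{j+1}\ge Bn_j$. Then there is a compact set $\cK^*\subset\cO$ which contains every $\tilde p\in\cP$ such that, for some $p\in\cK$,
\[
|\tilde\sfa_+(n_j)|=|\sfa_+(n_j)|,\qquad j=1,\dots,13 .
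\]
\end{prop}

\begin{proof}
In this proof the constants may depend on $\cK$, but not on $\tilde p$, $B$ or the $n_j$. By Corollary \ref{cor:C1}, if $B$ is large then
\[
\log|\tilde\sfa_+(n_j)|\asymp n_j .
\]
This is the only information we use. From now on all quantities refer to $\tilde p$, and we drop the tildes.

For large $B$, each critical value of $W$ lies in at most one of the discs $\mathbb D_{n_j}$. By Lemma \ref{lem:single}, the second condition of regularity fails for at most one $n_j$. So at least three of the $n_j$ are regular. We call them $N_1<N_2<N_3$.

Applying (\ref{low}) with $N_1$ gives $\int(-W)_+^{1/2}\lesssim N_1$. Applying (\ref{up}) with $N_2$ then gives
\[
N_2\lesssim N_1+N_2\,\nu(2N_2^2).
\]
For large $B$, it follows that $\nu(2N_2^2)\gtrsim1$, whereas $\nu(-N_2^2)\lesssim N_1/N_2\le1/B$. Since $W$ takes each value at most six times, there is an interval $I_0$ with
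\[
|I_0|\gtrsim1,\qquad |W|\le2N_2^2\ \text{ on }I_0 .
\]
As $N_3$ is regular, $I_1=\{W<N_3^2/4\}$ is an interval. It contains $I_0$, and (\ref{low}) with $N_3$ gives $|I_1|\lesssim1$.

Let $I$ be the $1$-neighbourhood of $I_1$ in $[0,A]$. By Lemma \ref{lem:harnack}, there is a number $h_0>0$ such that $\Delta/r^2\asymp h_0d_1^2$ on $I$. Hence $|G|\lesssim h_0N_2^2$ on $I_0$. By (\ref{remez}), the same bound holds on $I$. Therefore
\begin{equation}\label{Wbound}
|W|\lesssim N_2^2/d_1^2\qquad\text{on }I .
\end{equation}
Each endpoint of $I_1$ either belongs to $\{0,A\}$ or satisfies $W=N_3^2/4$. In both cases $d_1\lesssim1/B$ at this point. Since $|I_1|\gtrsim1$, for large $B$ the two endpoints are close to different ends of $[0,A]$. Hence $I=[0,A]$ and $A\lesssim1$.

By Lemma \ref{lem:param}, $(\epsilon,\beta)$ stays in a compact subset of its range in $\cO$. Since $d_1^2W$ tends to $\xi_\pm^2$ at the ends, (\ref{Wbound}) gives $|\xi_\pm|\lesssim N_2$. At the point $\theta=\pi/2$ we have $d_1\gtrsim1$, and $|w|\lesssim N_2$ by (\ref{wtheta}). At this point, therefore, $m^2s^2=w^2-W\lesssim N_2^2\le n_{13}^2$. We conclude by Lemma \ref{lem:param}.
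\end{proof}

\section{Proof of the main Theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:two}}\label{sub:two}

We use an elementary fact. Suppose that $f$ is an injective immersion near a compact set $\cK$, and that $f_j\to f$ in $C^1$ near $\cK$. Then $|p-\tilde p|\lesssim|f_j(p)-f_j(\tilde p)|$ on $\cK$ for large $j$. For nearby points this follows from the mean value inequality, and for distant points from uniform convergence.

On $\cP$ we have $\mu(0)=mr_-$ and $\mu''(0)=mr_-^2\kappa_-$. Combining this with the definition of $\xi_-$ and the equations $F(r_-)=0$, $\partial_rF(r_-)=2\kappa_-$, we recover $p$ from $\Psi=(\Psi_1,\Psi_2,\Psi_3)$ by
\begin{equation}\label{inverse}
\begin{gathered}
r_-=\frac{\Psi_1}m,\qquad \kappa_-=\frac{\Psi_2+\frac13\Psi_1^3}{mr_-^2(\Psi_3^2+\frac14)},\qquad Q=\frac{r_-}q\big(\lambda-|\kappa_-|\Psi_3\big),\\
\Lambda=\frac1{r_-^2}\Big(1-\frac{Q^2}{r_-^2}-2r_-\kappa_-\Big),\qquad M=\frac{r_-}2\Big(1+\frac{Q^2}{r_-^2}-\frac{\Lambda r_-^2}3\Big).
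\end{gathered}
\end{equation}
So $\Psi$ has a smooth left inverse, and it is an injective immersion on $\cP$. By Corollary \ref{cor:C1},
\[
|p-\tilde p|\lesssim|\Psi_{n,n'}(p)-\Psi_{n,n'}(\tilde p)|
\]
on $\cK$, for large $n$ and $n<n'\le(1+\eta_0)n$. The logarithms in (\ref{Psi}) are uniformly Lipschitz functions of the data, because $|L_\pm|\to1$ and the quotients stay near $1$. The largest factor multiplying them is of order $n/(n^{-2}-n'^{-2})\asymp n^4/(n'-n)$. This proves the first assertion for $L$. For $R$, we use Remark \ref{rem:sym} and the formulas (\ref{inverse}) with $r_+,\kappa_+$ in place of $r_-,\kappa_-$.

For the second assertion, Corollary \ref{cor:C1} and Remark \ref{rem:sym} provide functions of the pair $(L(\lambda,n),R(\lambda,n))$ which converge in $C^1$ to $(r_-,r_+,A,J)$. This map also has a smooth left inverse. Indeed, $r_\pm$ give $s$ and $\epsilon$. Since $\partial_\beta A>0$, the value of $A$ then gives $\beta$, and hence $M$, $\Lambda$ and the function $r(X)$. Finally,
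\[
qQ\int_0^Ar\,dX=\lambda\int_0^Ar^2\,dX-J .
\]
We conclude as before.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:global}}

Choose $n_1,\dots,n_{13}\in\cL$ as in Proposition \ref{prop:compact}, and let $\cK^*\supset\cK$ be the resulting compact subset of $\cO$. By (\ref{link}), if $p\in\cK$ and either $L=\tilde L$ or $R=\tilde R$ at these thirteen angular momenta, then $\tilde p\in\cK^*$.

Suppose that $\cL$ is non-lacunary. Choose $l_j<l_j'$ in $\cL$, larger than $n_{13}$, with $l_j\to\infty$ and $l_j'/l_j\to1$. We claim that
\[
\cL_j=\{n_1,\dots,n_{13},l_j,l_j'\}
\]
has the required property for large $j$.

If not, then along a subsequence there are $p_j\in\cK$ and $\tilde p_j\in\cP\setminus\{p_j\}$ which satisfy, say, $(i)$ on $\cL_j$. We may assume $p_j\to p\in\cK$. For large $j$ we have $\Psi_{l_j,l_j'}(p_j)=\Psi_{l_j,l_j'}(\tilde p_j)$. Since $\tilde p_j\in\cK^*$, Corollary \ref{cor:C1} applied to $\cK^*$ gives $\Psi(\tilde p_j)\to\Psi(p)$. By (\ref{inverse}), $\tilde p_j\to p$ in $\cP$. This contradicts Theorem \ref{thm:two}, applied to a compact neighbourhood of $p$. The case of $(ii)$ is the same, by Remark \ref{rem:sym}.

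For an arbitrary infinite $\cL$, take $\cL_j=\{n_1,\dots,n_{13},l_j\}$ with $l_j\in\cL$ and $l_j\to\infty$. If $p_j\to p$ and $\tilde p_j\neq p_j$ satisfy both $(i)$ and $(ii)$ on $\cL_j$, the same argument shows that $(r_-,r_+,A,J)(\tilde p_j)\to(r_-,r_+,A,J)(p)$. The second left inverse of Section \ref{sub:two} gives $\tilde p_j\to p$. This contradicts the second assertion of Theorem \ref{thm:two}.\hfill$\square$

\begin{remark}\label{rem:lac}
Suppose that $L=\tilde L$ on the whole of an infinite set $\cL$, possibly lacunary. The expansion of $\Sigma_n$ shows that $\Psi_1$ and $\Psi_2$ agree for the two black holes. By Proposition \ref{prop:asym}(a), $n^{2i(\xi_--\tilde\xi_-)}$ converges along $\cL$. Hence $p=\tilde p$, unless $n^{i\delta}$ converges along $\cL$ for some real $\delta\ne0$. The same holds for $R$. The only infinite sets for which uniqueness is not settled here are thus those asymptotic to a part of a geometric progression.
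\end{remark}

\subsection{Proof of Theorem \ref{thm:one}}

\emph{Step 1.} We construct $p_1,\tilde p_1\in\cP$ such that $\Phi(p_1)=\Phi(\tilde p_1)$, $\xi_-(p_1)\ne\xi_-(\tilde p_1)$, and $\Phi=(r_-,A,J)$ is a local diffeomorphism at $\tilde p_1$.

Write $\beta=\alpha^2$, where $\alpha$ has the sign of $Q$. By (\ref{coords}), $(r_-,\epsilon,\alpha)$ are analytic coordinates on $\cP$. Take $A_0$ slightly larger than $\pi$. By Lemma \ref{lem:param}, $\{A=A_0\}$ is a small closed analytic curve around the origin of the $(\epsilon,\alpha)$-plane, on which $dA\ne0$. Its part in $\{\epsilon>0\}$ is an arc $\mathcal C$ with ends $(0,\pm\alpha_0)$. We regard $\mathcal C$ as a family of black holes with $r_-=1$.

The function $J_0=J/s^2$ depends only on $(\epsilon,\alpha)$. It is analytic near the origin and even in $\epsilon$, and $J_0(0,0)=\pi\lambda\ne0$. Near either end of $\mathcal C$, $\alpha$ is an even analytic function of $\epsilon$. Hence
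\[
|J|=\frac{|J_0|}{(1-\epsilon)^2}=|J_0(0,\pm\alpha_0)|\,\big(1+2\epsilon+O(\epsilon^2)\big),
\]
and $|J|$ increases when we enter $\mathcal C$ from either end. The two end values of $J$ are $A_0\big(\lambda\mp q\alpha_0(3+\alpha_0^2)^{-1/2}\big)$. They have the same sign and are distinct.

Let $J_*$ be the larger of their moduli. Every value slightly above $J_*$ is taken by $|J|$ at a point $p_1$ close to the corresponding end. By the intermediate value theorem, it is also taken at a point $\tilde p_1$ of a fixed compact subarc of $\mathcal C$. The function $\xi_-$ is bounded on this subarc. At the ends of $\mathcal C$, on the other hand, $|\xi_-|\to\infty$, because $\kappa_-\to0$ while $\lambda-c_-$ stays away from $0$. It remains to choose a regular value of $|J|$ close enough to $J_*$.

\emph{Step 2.} Let $p_t$ and $\tilde p_t$ be the images of $p_1$ and $\tilde p_1$ under the scaling
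\[
(M,Q,\Lambda)\mapsto(tM,tQ,t^{-2}\Lambda).
\]
This scaling multiplies $r_-$, $A$, $J$, $\xi_-$ by $t$, $1$, $t^2$, $t$ respectively. Thus $\Phi(p_t)=\Phi(\tilde p_t)$. By Corollary \ref{cor:C1} and the inverse function theorem, there are $t_1>1$ and, for large $n$, continuous curves $t\mapsto\tilde p_{t,n}$ on $[1,t_1]$ such that
\[
\Phi_n(\tilde p_{t,n})=\Phi_n(p_t),\qquad \tilde p_{t,n}\to\tilde p_t\ \text{ uniformly as }n\to\infty .
\]
In particular $\tilde p_{t,n}\ne p_t$, and all these points lie in a fixed compact subset of $\cP$.

By the definition of $\Phi_n$, the black holes $p_t$ and $\tilde p_{t,n}$ have the same moduli $|L_\pm(n)|$ and the same quotient $L_+(n)/L_-(n)$. Their matrices $L(\lambda,n)$ therefore differ by a scalar factor $e^{i\varphi_n(t)}$. By (\ref{link}) and Proposition \ref{prop:asym}(a), we can choose $\varphi_n$ continuous, with
\[
\varphi_n(t)=-2t\big(\xi_-(p_1)-\xi_-(\tilde p_1)\big)\log n+o(\log n)
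\]
uniformly on $[1,t_1]$. For large $n$, the range of $\varphi_n$ contains a multiple of $2\pi$. At the corresponding value of $t$, the two matrices $L(\lambda,n)$ are equal.

For $R$ we replace $(r_-,\xi_-)$ by $(r_+,\xi_+)$. With $r_+=1$, the function $|J|=|J_0|/(1+\epsilon)^2$ decreases when we enter $\mathcal C$. We use the end where $|J|$ is smaller, and values slightly below it. The rest of the proof is unchanged.\hfill$\square$

\end{document}
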